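# Two-Particle Energy Levels of Massive Quantum Fields on a Large Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Lüscher's quantization condition, which relates the energy levels of a quantum field in a periodic box to its phase shifts, without using perturbation theory. We consider a massive Wightman field in any dimension whose scattering is elastic and smooth in a given energy range. The box is described by a local periodic field whose correlation functions converge faster than any power of the period $L$. We show that every solution of the quantization condition yields an energy level, with its multiplicity, up to an error $O(L^{-\infty})$. Under two-particle completeness, no other level contributes to correlation functions in this range, to the same accuracy. All hypotheses are verified for the weakly coupled $\phi^4_2$ model.

## 1 Introduction

A quantum field in a periodic box has no scattering states. Its energy levels are nevertheless expected to encode the scattering matrix of the infinite system. Most lattice computations of hadronic phase shifts and resonances rest on this expectation (see the review [BDY]).

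We first recall the formula used in physics. Two identical spinless particles of mass $m$, with opposite momenta of length $\kappa$, have energy
$$M(\kappa)=2(m^2+\kappa^2)^{1/2}.$$
On a circle of length $L$ the allowed values of $\kappa$ should be the solutions of
$$\kappa L+2\delta(\kappa)\in2\pi\mathbb Z,\tag{1.1}$$
where $\delta$ is the phase shift. In a three-dimensional box the partial waves mix, and the condition becomes
$$\det\big(e^{2i\delta(\kappa)}-\mathcal U_L(\kappa)\big)=0.\tag{1.2}$$
Here $\mathcal U_L$ is an explicit matrix, indexed by angular momenta and built from lattice zeta functions.

These conditions are due to Lüscher [L2], [L3]. He proved them for Schrödinger operators with a potential of finite range and an angular momentum cutoff. For quantum fields he derived an effective Schrödinger equation from the Bethe–Salpeter kernel, to all orders in perturbation theory. Later derivations, such as [KSS], also resum Feynman diagrams. Lin, Martinelli, Sachrajda and Testa [LMST] argue instead from locality and compare correlation functions in finite and infinite volume. Their discussion is the closest to ours in spirit, but it is not a mathematical proof. To our knowledge the condition has not been derived from the general principles of quantum field theory, nor proved in any polynomial model of constructive field theory.

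The present paper does both. Apart from the Wightman axioms we assume an isolated mass shell, a smooth elastic amplitude, and rapid convergence of the finite-volume correlation functions. No assumption is made on the strength of the interaction.

The difficulty is that the convergence of correlation functions only controls times much smaller than $L$, while individual levels are resolved after much longer times. We avoid long times by writing the two-particle wave operator exactly as a quadratic polynomial in the field, with a rapidly decreasing connected part. Such an expression makes sense on the torus, and the identities it satisfies survive there.

Our results have the following limits.

- The errors are smaller than any power of $L$. We do not prove that they are exponentially small.
- The two-particle threshold is excluded.
- We do not rule out additional eigenvectors that decouple from all field polynomials of bounded degree.
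- We verify the hypotheses for an interacting model only in one space dimension.

### 1.1 Content of this paper

Section 2 contains the hypotheses and a formulation of the quantization condition that includes multiplicities.

In Section 3 we use locality to extend the convergence of correlation functions to points spread over the whole torus.

Section 4 takes place in infinite volume. From the phase shifts we construct a two-body Hamiltonian $h$, and we show that it is intertwined with the field Hamiltonian by a quadratic polynomial in the field. In Section 5 this relation is carried over to the torus, for all total momenta in a bounded set.

In Section 6 we show that, in the rest frame, the eigenvalues of the periodized two-body Hamiltonian are the solutions of the quantization condition.

Section 7 treats the $\phi^4_2$ model. We regard the circle as a thermal circle and use Nelson symmetry to prove the required convergence.

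The main results, Theorems 8.1 and 8.2, are given in Section 8.

## 2 Framework

In this section we state our hypotheses and recall what we need from Haag–Ruelle theory.

### 2.1 Notation

The space dimension is $d\ge1$, and $\mathbb T_L=\mathbb R^d/L\mathbb Z^d$. Cubes have edges parallel to the axes. For numbers, vectors or operators depending on $L$ we write $a\approx b$ if $\|a-b\|=O(L^{-\infty})$, uniformly in the points and indices that occur.

Let $\mathcal P_n=\mathcal S((\mathbb R^{1+d})^n)$ and let $\mathcal P=\bigoplus_n\mathcal P_n$ be the Borchers algebra. An element $X\in\mathcal P_n$ stands for $\int X(z)\phi(z_1)\cdots\phi(z_n)\,dz$. By $|X|$ we denote a continuous seminorm, which may change from line to line.

Time and space translations act on $\mathcal P$ by $\tau_t$ and $\alpha_x$. We set $\mathsf H=-i\partial_t\tau_t|_{t=0}$. For $X\in\mathcal P_n$ and $x=(x_1,\dots,x_n)\in(\mathbb R^d)^n$, the element $X[x]$ is obtained by translating the $j$-th field by $x_j$.

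### 2.2 The field on Minkowski space

**(H1)** $\phi$ is a Hermitian scalar Wightman field with vacuum vector $\Omega$, vacuum state $\omega$ and energy-momentum $(H,P)$. On $\Omega^\perp$ the mass spectrum lies in $\{m\}\cup[m',\infty)$, with $0<m<m'$. The subspace of mass $m$ carries the irreducible representation of spin zero and is not orthogonal to $\mathcal P_1\Omega$.

**Wave operators**

We identify the one-particle space with $L^2(\mathbb R^d)$, on which $H=\varepsilon(p)=(m^2+p^2)^{1/2}$. Let $\mathfrak h$ be the symmetric subspace of $L^2(\mathbb R^{2d})$, with $h_0=\varepsilon(p_1)+\varepsilon(p_2)$ and $P=p_1+p_2$.

Given $b\in C_0^\infty(\mathbb R^d)$, there is $B\in\mathcal P_1$ with $B^*\Omega=0$ such that $B(x)=\alpha_xB$ satisfies $\int u(x)B(x)\Omega\,dx=b(p)u$. Set
$$J\psi=2^{-1/2}\int\psi(x_1,x_2)B(x_1)B(x_2)\Omega\,dx,\qquad\psi\in\mathfrak h .$$
The following facts are standard [R], [He]. Smeared truncated vacuum expectations decrease rapidly under relative space translations. The operator $J$ is bounded, and
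$$\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}Je^{-ith_0}=W^\pm b(p_1)b(p_2),\tag{2.1}$$
where $W^\pm$ are isometries intertwining $(h_0,P)$ with $(H,P)$.

**Phase shifts**

Let $k$ be the momentum of the first particle in the rest frame of the pair, and put $\kappa=|k|$, $\xi=k/|k|$. Including the square root of the Jacobian, we identify $\mathfrak h$ with the functions in $L^2(dP\,d\kappa\,d\xi)$ that are even in $\xi$.

**(H2)** For $\kappa$ in an open interval $I\subset(0,\infty)$, the operator $S=W^{+*}W^-$ acts on spherical harmonics of even degree $l$ as multiplication by $e^{2i\delta_l(\kappa)}$. The $\delta_l$ are real and smooth. They are $O(l^{-\infty})$ together with all their derivatives, locally uniformly on $I$.

In other words, scattering is elastic on $I$ and the amplitude is smooth in energy and angles. For $d=1$ only $l=0$ occurs. Since $S$ is unitary on this subspace,
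$$W^-=W^+S\quad\text{on }\{\kappa\in I\}.\tag{2.2}$$

We call $X\in\mathcal P_n$ *elastic* if, for every $x$, the component of $X[x]\Omega$ with mass in $M(I)$ belongs to $\operatorname{Ran}W^-$. If two-particle states are complete in this mass range, every $X$ is elastic.

### 2.3 The field on the torus

**(H3)** For each $L\ge1$ we are given a state $\omega_L$ on $\mathcal P$, invariant under space-time translations. In its GNS representation the field is $L$-periodic in space and local on $\mathbb R\times\mathbb T_L$. For all $n$ and $N$ there is a seminorm such that
$$|\omega_L(X)-\omega(X)|\le L^{-N}|X|,\qquad X\in\mathcal P_n,\ L\ge1.\tag{2.3}$$

We denote by $\Omega_L$ the GNS vector and by $(H_L,P_L)$ the energy-momentum. Nothing is assumed about the spectrum of $H_L$. Estimate (2.3) is a weak form of the exponential smallness of finite-size effects on local quantities, which was studied in perturbation theory in [L1].

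### 2.4 The quantization condition

Let $\nu=l+(d-2)/2$. In terms of the Bessel and Neumann functions, set
$$s_l(r)=(\pi r/2)^{1/2}J_\nu(r),\qquad c_l(r)=-(\pi r/2)^{1/2}N_\nu(r),$$
$$u_{l,\kappa}(r)=\cos\delta_l(\kappa)\,s_l(\kappa r)+\sin\delta_l(\kappa)\,c_l(\kappa r).$$
At infinity $u_{l,\kappa}(r)=\sin(\kappa r-\theta_l+\delta_l(\kappa))+o(1)$, with $\theta_l=(2\nu-1)\pi/4$.

We let $Y$ run through an orthonormal basis of even spherical harmonics, and write
$$\psi_Y(r)=r^{(d-1)/2}\int\psi(r\xi)\overline{Y(\xi)}\,d\xi .$$
We use the angular momentum cutoff $\Lambda=L^{1/6}$.

**Definition 2.1.** For $\kappa\in I$, let $\mathcal L_L(\kappa)$ be the space of even solutions of $(\Delta+\kappa^2)\psi=0$ on $\mathbb T_L\setminus\{0\}$ such that, in the ball $|x|<L/2$,

1. $\psi_Y$ is a multiple of $u_{l,\kappa}$ whenever $Y$ has degree $l\le\Lambda$;
2. after these components are subtracted, $\psi$ extends smoothly to the origin.

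We call $\kappa$ a *Lüscher level* if $\mathcal L_L(\kappa)\neq\{0\}$. Its multiplicity is $\dim\mathcal L_L(\kappa)$.

This is the matching condition of [L3]. For $d=1$ we have $\psi(x)=c\cos(\kappa|x|+\delta_0(\kappa))$, and smoothness at $x=L/2$ gives (1.1). For $d=3$ and $\kappa^2$ outside the spectrum of $-\Delta$, it is shown in [L3] that the condition takes the form (1.2), with angular momenta $l\le\Lambda$. Our definition also covers the remaining values of $\kappa$.

## 3 Comparison of correlation functions

In this section we show that (2.3) remains valid for fields at distances of order $L$. The argument is a version of Ruelle's proof of the cluster property [R]. Note first that (2.3) with $N=0$ gives
$$|\omega_L(X[x])|+|\omega(X[x])|\le\langle x\rangle^{C}|X|,\qquad X\in\mathcal P_n,\tag{3.1}$$
where $C$ depends only on $n$.

**Proposition 3.1.** *Let $n,N\in\mathbb N$ and $\eta>0$. There is a seminorm such that*
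$$|\omega_L(X[x])-\omega(X[x])|\le L^{-N}|X|$$
*whenever $X\in\mathcal P_n$ and $x_1,\dots,x_n$ lie in a cube of side $(1-\eta)L$.*

**Proof.** We may assume that $L$ is large and that the cube is centered at $0$. Expanding in Hermite functions, it suffices to treat $X=f_1\otimes\cdots\otimes f_n$. All constants below are bounded by products of seminorms of the $f_j$.

Let $0<\theta\le1/2$. Join $i$ and $j$ if $|x_i-x_j|\le L^\theta$, and call the connected components clusters. Different clusters are at distance at least $L^\theta$, both in $\mathbb R^d$ and on $\mathbb T_L$. By (3.1), cutting off a Schwartz function outside a ball of radius $L^\theta/10$ produces an error $O(L^{-\infty})$. Hence, by locality, factors attached to different clusters commute inside $\omega_L$ and $\omega$ up to $O(L^{-\infty})$. We can therefore replace $X[x]$ by $Z_1\cdots Z_s$, where $Z_i$ is the product of the fields of the $i$-th cluster.

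Let $g$ be smooth, with $g=0$ on $(-\infty,0]$ and $g=1$ on $[m,\infty)$. The Fourier multiplier $g(\mathsf H)$ is continuous on each $\mathcal P_r$ and commutes with $X\mapsto X[x]$. Thus $Z_i^+=g(\mathsf H)Z_i$ is attached to the same cluster as $Z_i$. By (H1),
$$(Z_i-\omega(Z_i)-Z_i^+)\Omega=0,\qquad (Z_i^+)^*\Omega=0 .$$
Let $Q$ be one of these two elements annihilating $\Omega$. Translating the cluster to the origin and applying (2.3) to $Q^*Q$, we get for every $N'$
$$\|Q\Omega_L\|^2\le CL^{-2N'-1+\theta C'},$$
where $C'$ depends only on $n$ and $N'$. We choose $\theta\le1/C'$, so that $\|Q\Omega_L\|\le CL^{-N'}$.

Put $Z=Z_1\cdots Z_{s-1}$. The Schwarz inequality and (3.1) give
$$\omega_L(ZZ_s)=\omega(Z_s)\,\omega_L(Z)+\omega_L(ZZ_s^+)+O(L^{C-N'}),$$
$$\omega_L(ZZ_s^+)\approx\omega_L(Z_s^+Z)=O(L^{C-N'}).$$
The exponent $C$ depends only on $n$. By induction, $\omega_L(X[x])=\prod_i\omega(Z_i)+O(L^{C-N'})$. The same holds for $\omega(X[x])$, and $N'$ is arbitrary. $\square$

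Let $\mathcal Q$ be a cube of side $(1-\eta)L$. We say that an $L$-dependent element of $\mathcal P$ is *located in $\mathcal Q$* if it is a finite sum of integrals $\int X_s[x(s)]\,d\mu(s)$ of the following kind. The $X_s$ stay in a fixed bounded subset of some $\mathcal P_n$, all points $x_j(s)$ lie in $\mathcal Q$, and the total variation of $\mu$ is bounded by a power of $L$.

**Corollary 3.2.** *If $Z$ and $Z'$ are located in $\mathcal Q$, then $(Z\Omega_L,Z'\Omega_L)\approx(Z\Omega,Z'\Omega)$. In particular, $Z\Omega\approx0$ implies $Z\Omega_L\approx0$.*

In our applications the integrals extend over all of space, with weights that decrease rapidly away from a smaller cube of side $(1-2\eta)L$. By (3.1) the part outside $\mathcal Q$ is negligible in both representations.

## 4 The effective Hamiltonian

In this section we work in infinite volume. We construct a two-body Hamiltonian with the phase shifts $\delta_l$ and compare it with $H$. That equal scattering matrices lead to a short-range intertwiner is an idea familiar from potential scattering [E].

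### 4.1 Construction

Fix compact intervals $I_0,I_1\subset I$, with $I_0$ in the interior of $I_1$. We multiply the $\delta_l$ by a real function in $C_0^\infty(I)$ equal to $1$ on $I_1$, and keep the same notation. Let $\zeta\in C_0^\infty(I)$ be real and equal to $1$ near the support of this function.

Let $\Pi$ be the orthogonal projection in $L^2(\mathbb R,d\kappa)$ onto the functions $\int_0^\infty e^{-i\kappa r}g(r)\,dr$. Its kernel is $(2\pi i)^{-1}(\kappa-\kappa'-i0)^{-1}$. Set
$$G_l=\delta_l\Pi\zeta+\zeta\Pi\delta_l,\qquad w_l=e^{iG_l}.$$
The $w_l$ act nontrivially only in $L^2(\operatorname{supp}\zeta)$. They define a unitary operator $w=\bigoplus_lw_l$ on $\mathfrak h$, which commutes with $P$. The *effective Hamiltonian* is
$$h=wh_0w^*.$$

Let $\mathcal C$ be the set of operators on $\mathfrak h$ that commute with $P$ and whose kernel at fixed $P$ is a $C_0^\infty$ function of $(P,k,k')$. In position space, their kernels are Schwartz functions of the differences of the four arguments.

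**Lemma 4.1.**

1. *In momentum space, $w$, $w^*$ and their transposes map $C_0^\infty$ continuously into itself.*
2. *If $e(P,\kappa)$ is smooth, then $wew^*-e$ has a smooth kernel supported in $\kappa,\kappa'\in\operatorname{supp}\zeta$. It belongs to $\mathcal C$ if $e$ has compact support.*
3. *Strongly, $(w-1)e^{-ith_0}\to0$ as $t\to-\infty$, and $(w-e^{2i\delta})e^{-ith_0}\to0$ as $t\to+\infty$.*

**Proof.** Since $\Pi$ commutes with $\partial_\kappa$, the operators $G_l$ and $w_l^{\pm1}-1$ have norm $O(l^{-\infty})$ on every Sobolev space $H^s(\mathbb R)$. This gives (1).

The commutator $[\Pi,e]$ has the smooth kernel $(e(\kappa')-e(\kappa))/(2\pi i(\kappa-\kappa'))$. Hence $[G_l,e]$ maps $H^{-s}$ into $H^s$ with norm $O(l^{-\infty})$, for every $s$. The same holds for its derivatives in $P$. Now (2) follows from
$$w_lew_l^*-e=i\int_0^1e^{isG_l}[G_l,e]e^{-isG_l}ds .$$

Since $\partial_\kappa h_0>0$, non-stationary phase shows that $\Pi e^{-ith_0}\to0$ as $t\to-\infty$ and $(1-\Pi)e^{-ith_0}\to0$ as $t\to+\infty$. So $G_l$ acts asymptotically as $0$ and as $2\delta_l$, respectively. Summing the exponential series gives (3). $\square$

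### 4.2 Short-range operators

For $X\in C_0^\infty(\mathbb R^{2d};\mathcal P_2)$ and a Schwartz function $\psi\in\mathfrak h$, set
$$\operatorname{Op}(X)\psi=\int dx\,\alpha_x\Big(\int e^{iP\cdot x}\hat\psi(p)X(p)\,dp\Big)\Omega .\tag{4.1}$$
We call such operators *short-range*. We always take $X$ symmetric in $p_1,p_2$. By Fourier transformation,
$$\operatorname{Op}(X)\psi=\int\psi(y)\,\alpha_{y_1}\big(K(y_2-y_1)\big)\Omega\,dy,\qquad K\in\mathcal S(\mathbb R^d;\mathcal P_2).\tag{4.2}$$
Conversely, an operator of the form (4.2) becomes short-range when it is multiplied on the right by $g(p)$, $g\in C_0^\infty$. Its symbol is a constant times the symmetric part of $g(p)\int e^{ip_2\cdot y}K(y)\,dy$.

**Lemma 4.2.**

1. *The short-range operators are stable under left multiplication by $H$, and under right multiplication by $w$, $w^*$ and smooth symmetric functions of $p$.*
2. *If $X$ vanishes near $k=0$, then $\|\operatorname{Op}(X)e^{-ith_0}\psi\|=O(|t|^{-\infty})$.*
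3. *If $v\in\mathcal C$ and $g\in C_0^\infty$ is symmetric, then $Jv$ and $(HJ-Jh_0)g$ are short-range.*

**Proof.** We have $H\operatorname{Op}(X)=\operatorname{Op}(\mathsf HX)$. Operators on the right act on $X$ by transposition, so (1) follows from Lemma 4.1 (1).

Away from $k=0$ we can use $P$, $E=h_0$ and $\xi$ as coordinates. Integration by parts in $(P,E)$ gives (2).

The operator $Jv$ has the form (4.2), and $v=vg$ for a suitable $g$. For the second operator in (3), choose $e\in C_0^\infty(\mathbb R^d)$ equal to $\varepsilon$ on a large ball. Define $B'\in\mathcal P_1$ by
$$\int u(x)B'(x)\,dx=\int(e(p)u)(x)B(x)\,dx .$$
Then $D=\mathsf HB-B'$ annihilates $\Omega$. Hence, for $\psi$ in the range of $g$,
$$(HJ-Jh_0)\psi=2^{-1/2}\int\psi(y)\,[D(y_1),B(y_2)]\,\Omega\,dy .$$
Let $\gamma(t,x)=\gamma_0(\langle x\rangle-\langle t\rangle)$, where $\gamma_0$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By locality we may multiply the test function of $[D,B(y)]$ by $\gamma(z_1-z_2)$. The result is a Schwartz function of $y$ with values in $\mathcal P_2$. $\square$

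### 4.3 Structure of the wave operator

Let $\chi(E,P)$ be a real $C_0^\infty$ function, supported where $E>0$ and the mass lies in $M(I_1)$. Put $\chi_0=\chi(h_0,P)$ and $\chi_h=\chi(h,P)=w\chi_0w^*$. We choose $b$ such that $b(p_1)=b(p_2)=1$ on $\operatorname{supp}\chi_0$. The operator
$$U=W^-\chi_0w^*$$
satisfies
$$HU=Uh,\qquad U^*U=\chi_h^2,\qquad UU^*=\chi(H,P)^2W^-W^{-*}.\tag{4.3}$$

**Proposition 4.3.** *The operator $U-J\chi_0$ is short-range.*

**Proof.** Let $T=HJw\chi_0-Jw\chi_0h_0$. Then
$$T=\big((HJ-Jh_0)\chi_0+HJ(\chi_h-\chi_0)-J(h\chi_h-h_0\chi_0)\big)w .$$
By Lemmas 4.1 and 4.2 we have $T=\operatorname{Op}(X)$ for some $X$. Let $\rho\in C_0^\infty(\{k\neq0\})$ be symmetric and equal to $1$ on $\operatorname{supp}\chi_0$. Since $T=T\rho$, we may assume that $X$ vanishes near $k=0$.

Let $\hat\psi\in C_0^\infty$. The vector $e^{itH}Jw\chi_0e^{-ith_0}\psi$ has derivative $ie^{itH}Te^{-ith_0}\psi$. By (2.1) and Lemma 4.1 (3), it tends to $W^-\chi_0\psi$ as $t\to-\infty$ and to $W^+S\chi_0\psi$ as $t\to+\infty$. These limits agree by (2.2). Hence
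$$\int_{\mathbb R}e^{itH}Te^{-ith_0}\psi\,dt=0 .\tag{4.4}$$

This says that $T$ vanishes on the energy shell, which will allow us to divide its symbol by $\mathsf H-E$. In the coordinates $(P,E,\xi)$, extend $X$ by zero to all real $E$ and write $X=\int e^{isE}\hat X(P,s,\xi)\,ds$. Define
$$X^\flat(P,\xi)=\int\tau_s\hat X(P,s,\xi)\,ds,$$
$$X^\sharp(P,E,\xi)=-i\int ds\int_0^se^{i(s-t)E}\,\tau_t\hat X(P,s,\xi)\,dt .$$
Both are smooth $\mathcal P_2$-valued functions, because $\hat X$ decreases rapidly in $s$ and $\tau_t$ grows at most polynomially. Since $(\mathsf H-E)e^{-itE}\tau_t=-i\partial_t(e^{-itE}\tau_t)$, we have
$$X=X^\flat+(\mathsf H-E)X^\sharp .\tag{4.5}$$

For $a\in C_0^\infty(\mathbb R^d\times S^{d-1})$, even in $\xi$, put
$$\Phi_a=\int dx\,\alpha_x\Big(\int e^{iP\cdot x}a(P,\xi)X^\flat(P,\xi)\,dP\,d\xi\Big)\Omega .$$
Given $c\in C_0^\infty(\mathbb R)$, choose $\psi$ such that $\hat\psi\,dp=a(P,\xi)c(E)\,dP\,dE\,d\xi$ on $\operatorname{supp}X$. The substitution $t\to t+s$ gives
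$$\int dt\int dE\,c(E)e^{-itE}\tau_tX=2\pi c(\mathsf H)X^\flat .$$
So (4.4) reads $c(H)\Phi_a=0$. As $c$ is arbitrary, $\Phi_a=0$. Every vector $\operatorname{Op}(\rho X^\flat)\psi$ is of the form $\Phi_a$, and therefore $\operatorname{Op}(\rho X^\flat)=0$.

By (4.5) we obtain $T=HR-Rh_0$ with $R=\operatorname{Op}(\rho X^\sharp)$. Thus $e^{itH}(Jw\chi_0-R)e^{-ith_0}\psi$ does not depend on $t$. Letting $t\to-\infty$ and using Lemma 4.2 (2), we find $W^-\chi_0=Jw\chi_0-R$. Consequently
$$U-J\chi_0=J(\chi_h-\chi_0)-Rw^*,$$
which is short-range. $\square$

## 5 Periodization

In this section we carry the identities (4.3) over to the torus. Let $\mathfrak h_L$ be the symmetric subspace of $L^2(\mathbb T_L\times\mathbb T_L)$. All kernels are symmetrized in the two particles.

### 5.1 Two-body operators

Let $T=g(p)+v$, where $v$ commutes with $P$ and has a smooth kernel $v(p,p')$ with respect to $dp_1'$ at fixed $P$. Its *periodization* $T_L$ acts on $\mathfrak h_L$. It commutes with $P$, and at fixed total momentum it is the matrix
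$$g(p)\delta_{pp'}+(2\pi/L)^dv(p,p').$$
If $g\in C_0^\infty$ and $v\in\mathcal C$, then by Poisson's formula the position kernel of $T_L$ is that of $T$, summed over its periodic images.

For a smooth real function $e(P,\kappa)$ we denote by $[e]_L$ the periodization of $wew^*$. We put $h_L=[h_0]_L$.

**Lemma 5.1.** *If $f$ is smooth and real, then $f([e]_L,P)\approx[f(e,P)]_L$, uniformly for $P$ in a bounded set.*

**Proof.** Fix $P$. Outside the set $\kappa\in\operatorname{supp}\zeta$, which contains $O(L^d)$ lattice momenta, both sides are the same multiplication operator. We restrict all operators to this set.

Riemann sums of $C_0^\infty$ functions converge faster than any power of the mesh. Hence $[e']_L[e]_L\approx[e'e]_L$, uniformly for $e,e'$ in bounded subsets of $C^\infty$.

Let $\psi$ be a unit eigenvector of $[e]_L$ with eigenvalue $\mu$. Writing $f(e,P)-f(\mu,P)=e'\cdot(e-\mu)$ with $e'$ smooth, we get $[f(e,P)]_L\psi\approx f(\mu,P)\psi$. Summing over an eigenbasis proves the lemma. $\square$

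### 5.2 The wave operator on the torus

By Proposition 4.3 and (4.2) we have $U\psi=\int\psi(y)U(y)\Omega\,dy$, where
$$U(y)=\tfrac12\big(F[y_1,y_2]+F[y_2,y_1]\big)+\alpha_{y_1}K(y_2-y_1).$$
Here $K\in\mathcal S(\mathbb R^d;\mathcal P_2)$, and $F\in\mathcal P_2$ is the integral of $B(x_1)B(x_2)$ against a Schwartz function.

Let $U_L(y)$ be obtained by replacing $K$ with $\sum_{n\in\mathbb Z^d}K(\cdot+nL)$. The vector $U_L(y)\Omega_L$ is periodic in $y_1$ and $y_2$, and we set
$$U_L\psi=\int_{\mathbb T_L\times\mathbb T_L}\psi(y)U_L(y)\Omega_L\,dy,\qquad\psi\in\mathfrak h_L .$$
Equivalently, in $J\chi_0$ and in (4.1) we integrate positions over the torus and sum over lattice momenta. In particular, $U_L$ annihilates the plane waves with momenta outside a fixed compact set.

Any $r$ points of $\mathbb T_L$ have representatives in a cube of side $(1-1/r)L$. For points in a cube of side $(1-\eta)L$, all added images are negligible. Thus $U_L(y)\Omega_L\approx U(y)\Omega_L$ and $T_L(y,y')\approx T(y,y')$ for such points.

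**Proposition 5.2.** *We have*
$$P_LU_L=U_LP,\qquad H_LU_L\approx U_Lh_L,\qquad U_L^*U_L\approx\chi(h_L,P)^2 .$$

**Proof.** The first identity expresses translation covariance. For the other two it suffices to compare kernels, since the volume is a power of $L$.

Place $y_1,y_2,y_1',y_2'$ in a cube of side $3L/4$. By Corollary 3.2 and (4.3),
$$(U_L(y)\Omega_L,U_L(y')\Omega_L)\approx(U(y)\Omega,U(y')\Omega)=\chi_h^2(y,y')\approx(\chi_h^2)_L(y,y').$$
Lemma 5.1 gives the third identity.

Let $g=g_1(P)g_2(\kappa)$ be a smooth cutoff equal to $1$ on a sufficiently large ball. Then $g$ commutes with $h$ and $h_L$, and $Ug=U$, $U_Lg=U_L$. The operator $T=gh$ is the sum of a $C_0^\infty$ multiplier and an element of $\mathcal C$, and $T_L=gh_L$. The identity $HU=UT$ means that
$$\Big(\mathsf HU(y)-\int U(y')T(y',y)\,dy'\Big)\Omega=0\tag{5.1}$$
for all $y$.

Place $y_1,y_2$ in a cube of side $L/2$. The kernel $T(y',y)$ decreases rapidly in the distance of each $y_i'$ from $\{y_1,y_2\}$, and the same holds for $T_L$ on the torus. By Corollary 3.2, the element in (5.1) applied to $\Omega_L$ is $O(L^{-\infty})$. Up to negligible images, this vector is the kernel of $H_LU_L-U_LT_L$. $\square$

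**Proposition 5.3.** *Let $X\in\mathcal P_n$ be elastic, and let $f\in C_0^\infty(\mathbb R^{1+d})$ be such that $\chi=1$ on $\operatorname{supp}f$. For every $x$ there is $\psi_L\in\mathfrak h_L$, of norm bounded by a power of $L$, such that*
$$f(H_L,P_L)X[x]\Omega_L\approx U_L\psi_L .$$

**Proof.** By periodicity we may place the $x_j$ in a cube of side $(1-1/n)L$. Let $X'\in\mathcal P_n$ be the average of the space-time translates of $X$ against the Fourier transform of $f$. Then $f(H,P)X[x]\Omega=X'[x]\Omega$, and the same identity holds on the torus. Since $X$ is elastic, (4.3) gives
$$X'[x]\Omega=U\psi,\qquad\psi(y)=(U(y)\Omega,X'[x]\Omega).$$

We claim that $\psi(y)$ decreases rapidly in the distance of each $y_i$ from $\{x_1,\dots,x_n\}$, uniformly in $x$. Expand $\psi(y)$ into truncated functions.

- In the terms coming from $F$, a block containing a factor $B^*$ must also contain a field of $X'$, because $\omega(B^*)=0$ and $\omega(B(x_1)^*B(x_2)^*)=0$.
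- In the term coming from $K$, the partitions that do not link $K$ with $X'$ add up to a multiple of $\omega(X'[x])$. This vanishes since $f(0)=0$.

The claim follows from the decay of the truncated functions and of $K$.

The element $X'[x]-\int\psi(y)U(y)\,dy$ annihilates $\Omega$, so Corollary 3.2 applies to it. We take for $\psi_L$ the restriction of $\psi$ to pairs of points in the concentric cube of side $(1-1/(2n))L$. $\square$

## 6 The spectrum of the effective Hamiltonian

In this section we identify the eigenvalues of $h_L$ at total momentum $0$. As in [L3] we match partial waves on a sphere. Here the potential is nonlocal and the angular momentum cutoff grows with $L$, so we need uniform estimates.

At $P=0$ we have $k=p_1$, and wave functions are even functions of the relative position. By Lemma 4.1,
$$A=wk^2w^*=-\Delta+V,$$
where $V$ has a Schwartz kernel and is invariant under $O(d)$. We write $A_L=[\kappa^2]_L$ for its periodization. Throughout this section $\kappa\in I_1$, $l\le\Lambda$, $L$ is large, and
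$$r_0=\Lambda^2=L^{1/3}.$$

Let $\tilde V$ be obtained by restricting $V$, on both sides, to the ball $|x|<r_0/2$ and to degrees $l\le\Lambda$. Then $\tilde V\approx V$. The operator $\tilde A=-\Delta+\tilde V$ on the torus satisfies $\tilde A\approx A_L$.

### 6.1 The radial equation

The free radial equation is
$$-v''+(\nu^2-\tfrac14)r^{-2}v=\mu v .\tag{6.1}$$
Let $\mu$ stay in a compact subset of $(0,\infty)$. The integral of the centrifugal term over $[r_0,\infty)$ is bounded uniformly in $L$ and $l$. By Gronwall's lemma, $|v|^2+|v'|^2$ varies on this half-line by at most a constant factor. In particular,
$$|v(r_0)|^2+|v'(r_0)|^2\le\frac CL\int_{r_0}^{L/2}|v|^2dr .\tag{6.2}$$
Moreover, the length of the vector $(u_{l,\kappa},u_{l,\kappa}')(r_0)$ is bounded above and below. We write its direction as $(\sin\vartheta_l(\kappa),\cos\vartheta_l(\kappa))$. The angle $\vartheta_l$ is smooth, and $|\vartheta_l'|\le Cr_0$.

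**Lemma 6.1.** *For each $Y$ of degree $l$ there is a smooth solution $e$ of $(A-\kappa^2)e=0$ with angular dependence $Y$, such that $|e(x)|\le C\langle x\rangle$ and*
$$(e_Y,e_Y')(r_0)\approx(u_{l,\kappa},u_{l,\kappa}')(r_0).$$

**Proof.** Let $\mathsf d_\kappa$ be the Dirac mass at $\kappa$ and let $f=w_l\mathsf d_\kappa$. This distribution is supported in $\operatorname{supp}\zeta$ and is uniformly bounded in $H^{-1}(\mathbb R)$. The corresponding function $e$ in position space has the radial part
$$e_Y(r)=\int s_l(\kappa'r)f(\kappa')\,d\kappa'.$$
It solves $(A-\kappa^2)e=0$ and satisfies $|e(x)|\le C\langle x\rangle$.

It follows that $Ve$ is uniformly bounded in $\mathcal S$. Thus $e_Y$ solves (6.1), with $\mu=\kappa^2$, up to a rapidly decreasing source. By variation of constants, its Cauchy data at $r_0$ differ by $O(L^{-\infty})$ from those of the solution of (6.1) with the same behavior at infinity.

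It remains to find this behavior, for fixed $l$. Modulo smoothing operators, $\Pi$ commutes with smooth cutoffs and $G_l=2\delta_l\Pi\zeta$. By Duhamel's formula, $w_l=1+(e^{2i\delta_l}-1)\Pi\zeta$ modulo a smoothing operator. Hence, up to a $C_0^\infty$ function,
$$f(\kappa')=\mathsf d_\kappa(\kappa')+\frac{e^{2i\delta_l(\kappa')}-1}{2\pi i(\kappa'-\kappa-i0)} .$$
Inserting the asymptotic expansion of $s_l$, we obtain
$$e_Y(r)=\sin(\kappa r-\theta_l)+\frac{e^{2i\delta_l}-1}{2i}\,e^{i(\kappa r-\theta_l)}+o(1)=e^{i\delta_l}u_{l,\kappa}(r)+o(1).$$
We finally divide $e$ by $e^{i\delta_l(\kappa)}$. $\square$

### 6.2 The interior problem

An *interior solution* is an $H^2$ solution of $(-\Delta+\tilde V-\kappa^2)\psi=0$ in the ball $|x|<r_0$, with a given angular dependence $Y$ of degree $l$.

**Lemma 6.2.** *The interior solutions form a one-dimensional space. It is spanned by a solution with*
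$$(\psi_Y,\psi_Y')(r_0)=(\sin\tilde\vartheta_l(\kappa),\cos\tilde\vartheta_l(\kappa)),$$
*where $\tilde\vartheta_l\approx\vartheta_l$ and $\tilde\vartheta_l$ has Lipschitz constant at most $Cr_0^2$.*

**Proof.** We first show that
$$\|\psi\|\le Cr_0\|(A-\kappa^2)\psi\|\tag{6.3}$$
for even $\psi\in H^2(\mathbb R^d)$ supported in $|x|\le2r_0$. Regard $f=w^*\hat\psi$ as a function of the radial variable $\kappa'$ with values in $L^2(S^{d-1})$. Near $\operatorname{supp}\zeta$ its $H^1$ norm is at most $Cr_0\|\psi\|$, and its $L^2$ norm is $\|\psi\|$. Hence $\|f(\kappa')\|^2\le Cr_0\|\psi\|^2$ there. For small $c$, the interval $|\kappa'-\kappa|\le c/r_0$ therefore carries at most half of $\|f\|^2$. Since $\|(A-\kappa^2)\psi\|=\|(\kappa'^2-\kappa^2)f\|$, this proves (6.3).

Continue an interior solution by (6.1) and cut it off between $r_0$ and $r_0+1$. From (6.3) and $V\approx\tilde V$ we get
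$$\|\psi\|_{L^2(|x|<r_0)}\le Cr_0\,|(\psi_Y,\psi_Y')(r_0)| .\tag{6.4}$$
So an interior solution is determined by its Cauchy data. A nonzero one exists, by the Fredholm alternative for the Dirichlet problem. By Green's formula, the Cauchy data form an isotropic subspace of $\mathbb C^2$ for the sesquilinear Wronskian. This subspace is thus a line, spanned by a real unit vector $(\sin\tilde\vartheta_l,\cos\tilde\vartheta_l)$.

Now apply Green's formula to the corresponding solution $\psi$ and the function $e$ of Lemma 6.1. Since $(V-\tilde V)e\approx0$, (6.4) gives $\sin(\tilde\vartheta_l-\vartheta_l)\approx0$. We choose the branch for which $\tilde\vartheta_l\approx\vartheta_l$. Green's formula for interior solutions at $\kappa$ and $\kappa'$, together with (6.4), gives
$$|\sin(\tilde\vartheta_l(\kappa)-\tilde\vartheta_l(\kappa'))|\le Cr_0^2|\kappa-\kappa'|.\qquad\square$$

### 6.3 The exterior problem

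Let $\mathcal K$ be the space of even $\psi\in L^2(\mathbb T_L)$ such that $\psi_Y=0$ on $(0,r_0)$ for all $Y$ of degree at most $\Lambda$. For a family of real angles $\vartheta=(\vartheta_l)_{l\le\Lambda}$, let $D(\vartheta)$ be the operator $-\Delta$ on $\mathcal K$ with the boundary conditions
$$(\psi_Y,\psi_Y')(r_0+)=c_Y(\sin\vartheta_l,\cos\vartheta_l),\qquad c_Y\in\mathbb C .$$
These operators are self-adjoint extensions of one symmetric operator with finite deficiency indices. Their resolvents are compact and depend analytically on $\vartheta$.

Continuing the components of degree at most $\Lambda$ into the ball, we see that
$$\dim\mathcal L_L(\kappa)=\dim\operatorname{Ker}\big(D(\vartheta(\kappa))-\kappa^2\big),\qquad
\dim\operatorname{Ker}(\tilde A-\kappa^2)=\dim\operatorname{Ker}\big(D(\tilde\vartheta(\kappa))-\kappa^2\big).\tag{6.5}$$

**Proposition 6.3.** *Let $\kappa_j$ be the Lüscher levels in $I_0$, repeated according to multiplicity. For large $L$ their number is $O(L^d)$, and there are orthonormal eigenvectors $\psi_j$ of $A_L$ with eigenvalues $\lambda_j\approx\kappa_j^2$. If $I'$ is a fixed compact subset of the interior of $I_0$, then for large $L$ every eigenvector of $A_L$ with eigenvalue in $\{\kappa^2:\kappa\in I'\}$ lies in the span of the $\psi_j$.*

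**Proof.** Along a segment in the space of angles, the eigenvalues of $D(\vartheta)$ form analytic branches. For a normalized eigenfunction, Green's formula and (6.2) give
$$|\dot\mu|\le\max_l|\dot\vartheta_l|\sum_Y|c_Y|^2\le\frac CL\max_l|\dot\vartheta_l|,$$
as long as $\mu$ stays in a fixed interval $[\mu_-,\mu_+]\subset(0,\infty)$. We choose this interval so that its interior contains $\kappa^2$ for all $\kappa\in I_1$.

The space of angles is simply connected. We can therefore label the eigenvalues above $\mu_-$ continuously and in increasing order, by an index $i\in\mathbb Z$. Replace $\mu_i(\vartheta)$ by the nearest endpoint when it leaves $[\mu_-,\mu_+]$. The resulting functions $\mu_i$ have Lipschitz constant $C/L$.

Since $r_0^2/L\to0$, Lemma 6.2 shows that the functions
$$\kappa^2-\mu_i(\vartheta(\kappa)),\qquad\kappa^2-\mu_i(\tilde\vartheta(\kappa))$$
increase on $I_1$ with slope bounded below by a positive constant. They differ by $O(L^{-\infty})$. So each has at most one zero. If one of them has a zero at a fixed distance from the ends of $I_1$, the other has a zero within $O(L^{-\infty})$ of it.

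By (6.5), the zeros of the first family are the Lüscher levels and those of the second are the square roots of eigenvalues of $\tilde A$, both with multiplicity. By the min-max principle, the ordered eigenvalues of $\tilde A$ and $A_L$ differ by $O(L^{-\infty})$. The same principle shows that $O(L^d)$ of them lie below $\mu_+$. $\square$

## 7 The $\phi^4_2$ model on a circle

In this section we verify (H3) for the weakly coupled $\phi^4_2$ model.

### 7.1 Known results

Fix a bare mass $m_0>0$. For $b\ge1$ let $H_b^0$ be the free Hamiltonian on the circle of length $b$, and set
$$\tilde H_b=H_b^0+\lambda\int_0^b:\!\phi(x)^4\!:dx,\qquad H_b=\tilde H_b-\inf\sigma(\tilde H_b).$$
Wick ordering always refers to the free covariance in infinite volume. We use the following results.

**(F1) The model on a circle** ([HK], [GRS], [GJ]). For every $\lambda\ge0$ the operator $\tilde H_b$ is self-adjoint and bounded below by $-Cb$. It has a unique ground state and generates a dynamics with propagation speed one. If $\mu_{a,b}$ is the free measure on the torus with time period $a$ and space period $b$, then
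$$\operatorname{Tr}e^{-a\tilde H_b}=\operatorname{Tr}e^{-aH_b^0}\int e^{-\lambda\int:\phi^4:}\,d\mu_{a,b}.\tag{7.1}$$
The integral is symmetric in $a$ and $b$ (Nelson symmetry).

Let $\langle\cdot\rangle_{a,b}$ be the interacting expectation on the torus. Let $F$ be a bounded function of the field in a time slab of width $s<a$. The Feynman–Kac–Nelson formula gives
$$\langle F\rangle_{a,b}=\operatorname{Tr}\big(\hat Fe^{-(a-s)H_b}\big)\big/\operatorname{Tr}e^{-aH_b},\tag{7.2}$$
where $\hat F$ does not depend on $a$ and $\|\hat F\|\le\|F\|_\infty$.

**(F2) The infinite volume limit.** For small $\lambda$ the cluster expansion [GJS] yields a Wightman field satisfying (H1). Its Euclidean expectation $\langle\cdot\rangle$ is also the limit of $\langle\cdot\rangle_{b,b}$ as $b\to\infty$ (for periodic boundary conditions see [Sp], [GRS]). The time-zero field satisfies $\|\phi(0,f)(H+1)^{-1}\|\le|f|$ [GJ, Chap. 19].

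**(F3) Two-particle scattering** ([SZ], [DE]). Let $\eta>0$ and let $\lambda$ be small enough. Then the two-particle scattering states, incoming or outgoing, span the even subspace with mass in $(2m,4m-\eta)$. The two-body $S$-matrix continues meromorphically across this interval.

Since $S$ has modulus one on the interval, it has no pole there. Thus (H2) holds with $I=\{\kappa>0:M(\kappa)<4m-\eta\}$, and every $X$ of even degree is elastic.

### 7.2 Convergence of the Euclidean measures

Set $n(a,b)=\operatorname{Tr}e^{-aH_b}-1$. The next proof uses the doubling argument introduced for spin chains in [O]; see also [T], [Gr].

**Lemma 7.1.** *For small $\lambda$ there are $c,C>0$ such that $n(b,2b)\le Ce^{-cb}$ for all large $b$.*

**Proof.** Put $\ell(a,b)=\log\operatorname{Tr}e^{-a\tilde H_b}$ and $u(a,b)=2\ell(a,b)-\ell(2a,b)$. The function $n$ decreases in $a$, and
$$n(2a,b)\le n(a,b)^2,\qquad\log(1+n(a,b))\le u(a,b)\le2n(a,b).\tag{7.3}$$
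When both periods lie in $[b,4b]$, the logarithm of the free trace in (7.1) is $O(e^{-m_0b/2})$. So $\ell$ is symmetric up to this error, and
$$u(b,4b)+2u(2b,b)=2u(b,2b)+u(2b,2b)+O(e^{-m_0b/2}).$$

Let $\sigma(b)=n(b,2b)+e^{-m_0b/2}$ and suppose that $\sigma(b)\le1$. By (7.3) we get $n(b,4b)\le C\sigma(b)$, and then
$$\sigma(2b)\le C_0\sigma(b)^2,$$
with $C_0\ge1$ independent of $\lambda$.

For $\lambda=0$ we have $u(b,2b)\to0$ as $b\to\infty$. As $\lambda\to0$, the integral in (7.1) tends to $1$ locally uniformly in $(a,b)$, by Jensen's inequality and Nelson's stability bound. We can therefore choose first $b_0$ and then $\lambda$ so that $C_0\sigma\le1/2$ on $[b_0,2b_0]$. Iteration gives $C_0\sigma(2^jb)\le2^{-2^j}$ for $b$ in this interval. $\square$

**Lemma 7.2.** *Let $\lambda$ be small and $L$ large. If $F$ is a bounded function of the field in a square of side $L/4$, then*
$$|\langle F\rangle_{\infty,L}-\langle F\rangle|\le Ce^{-cL}\|F\|_\infty .$$

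**Proof.** Let $b\in[L,3L/2]$. Applying (7.2) in each of the two directions, we obtain
$$|\langle F\rangle_{L,b}-\langle F\rangle_{\infty,b}|\le2\|F\|_\infty\,n(3L/4,b),$$
$$|\langle F\rangle_{L,b}-\langle F\rangle_{L,\infty}|\le2\|F\|_\infty\,n(b-L/4,L).$$
Both bounds are exponentially small by Lemma 7.1. Hence $\langle F\rangle_{\infty,b}$ varies by at most $Ce^{-cL}\|F\|_\infty$ on $[L,3L/2]$. We sum this estimate over the scales $(3/2)^jL$. The limit is that of $\langle F\rangle_{b,b}$, which is $\langle F\rangle$ by (F2). $\square$

### 7.3 Convergence of the Wightman functions

**Proposition 7.3.** *For small $\lambda$ the ground states of the operators $H_L$ satisfy (H3).*

**Proof.** Invariance, periodicity and locality follow from (F1). The lower bound in (F1) at coupling $2\lambda$, together with $\inf\sigma(\tilde H_L)\le CL$, gives $H_L^0\le2H_L+CL$. Hence
$$\|\phi(0,f)(H_L+1)^{-1}\|\le L|f| .\tag{7.4}$$

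Let $f_1,\dots,f_n\in\mathcal S(\mathbb R)$. For $\operatorname{Re}z_j>0$, let $\mathcal D(z)$ be the difference between
$$\big(\Omega_L,\phi(0,f_1)e^{-z_1H_L}\phi(0,f_2)\cdots e^{-z_{n-1}H_L}\phi(0,f_n)\Omega_L\big)$$
and the same expression in infinite volume. As before, we leave seminorms of test functions implicit. The function $\mathcal D$ is holomorphic, and by (7.4) and (F2),
$$|\mathcal D(z)|\le CL^n\prod_j\big(1+(\operatorname{Re}z_j)^{-1}\big).\tag{7.5}$$

For $g\in\mathcal S(\mathbb R^{n-1})$ and $0<s\le1$ put
$$\Phi(s)=\int g(t)\,\mathcal D(s+it_1,\dots,s+it_{n-1})\,dt .$$
Then $\Phi(0+)$ is the difference of the smeared Wightman functions. Derivatives in $s$ can be moved onto $g$, so (7.5) gives $|\Phi^{(r)}(s)|\le C_rL^ns^{-n}$ for every $r$. Integrating $n+1$ times from $s=1$, we improve this to
$$|\Phi^{(r)}(s)|\le C_rL^n .\tag{7.6}$$
In particular we may assume that $L$ is large and that the $f_j$ are supported in $|x|<L/8$, at the cost of an error $O(L^{-\infty})$.

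For $z\in[1,2]^{n-1}$, $\mathcal D(z)$ is a difference of Euclidean expectations of a product of fields in a square of side $L/4$. By (7.4) and (F2), the second moments of this product are bounded by a power of $L$. Lemma 7.2 and the Schwarz inequality give $|\mathcal D(z)|\le Ce^{-cL}$ on this set.

Let $s_0=L^{-1/(6n)}$. In the half-plane $\operatorname{Re}z>s_0/2$, the harmonic measure of the slit $[1,2]$ at the point $s_0+it$ is at least $cs_0/(1+t^2)$. We apply the two-constants theorem in one variable after the other, using (7.5). For $|t_j|\le1/s_0$ this yields
$$|\mathcal D(s_0+it_1,\dots,s_0+it_{n-1})|\le L^C\exp\big(-cLs_0^{3n}\big)=L^Ce^{-c\sqrt L}.$$
Since $g$ decreases rapidly, $\Phi^{(r)}(s_0)\approx0$ for every $r$. Taylor's formula at $s_0$ and (7.6) give $\Phi(0+)=O(L^ns_0^r)$ for every $r$. This is (2.3) for product test functions. The general case follows by expansion in Hermite functions. $\square$

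## 8 Lüscher's quantization condition

We can now state the main results of this paper.

### 8.1 Massive fields in any dimension

**Theorem 8.1.** *Assume (H1), (H2) and (H3), and let $I_0\subset I$ be a compact interval. Let $\kappa_j$ be the Lüscher levels in $I_0$, repeated according to multiplicity, and put $E_j=2(m^2+\kappa_j^2)^{1/2}$. For large $L$ there are vectors $\Psi_j\in\operatorname{Ker}P_L$ with the following properties.*

1. *Uniformly in $i$ and $j$,*
$$(\Psi_i,\Psi_j)=\delta_{ij}+O(L^{-\infty}),\qquad\|(H_L-E_j)\Psi_j\|=O(L^{-\infty}).$$

2. *Suppose that $H_L$ is bounded below and has compact resolvent. Then the $E_j$ can be assigned injectively to eigenvalues of $H_L$ on $\operatorname{Ker}P_L$, counted with multiplicity, from which they differ by $O(L^{-\infty})$.*

3. *Let $X\in\mathcal P_n$ be elastic, and let $f\in C_0^\infty(\mathbb R)$ be supported in the interior of $M(I_0)$. Then, uniformly in $x_1,\dots,x_n\in\mathbb T_L$,*
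$$f(H_L)\,1_{\{0\}}(P_L)\,X[x]\Omega_L=\sum_jf(E_j)\,(\Psi_j,X[x]\Omega_L)\,\Psi_j+O(L^{-\infty}).\tag{8.1}$$

**Proof.** Choose $\chi=1$ near $M(I_0)\times\{0\}$ and put $\Psi_j=U_L\psi_j$, with $\psi_j$ from Proposition 6.3. Let $q$ be a smooth increasing function on $\mathbb R$ with $q(\kappa^2)=M(\kappa)$. By Lemma 5.1, $h_L\approx q(A_L)$ at $P=0$. Hence $h_L\psi_j\approx E_j\psi_j$ and $\chi(h_L,0)\psi_j\approx\psi_j$. Now (1) follows from Proposition 5.2.

There are $O(L^d)$ vectors $\Psi_j$, so we can orthonormalize them without affecting (1). Let $Q$ be the projection onto their orthogonal complement in $\operatorname{Ker}P_L$. On $\operatorname{Ker}P_L$ we have
$$H_L\approx\sum_jE_j|\Psi_j)(\Psi_j|+QH_LQ,$$
and (2) follows from the min-max principle.

To prove (3), apply Proposition 5.3 to $f(E)g(P)$, where $g$ has small support and $g(0)=1$. The left side of (8.1) then equals $U_L\psi_L+O(L^{-\infty})$, with $\psi_L$ of total momentum $0$. Choose a real $f_1\in C_0^\infty$, supported in the interior of $M(I_0)$, with $f_1f=f$. By Proposition 5.2, Duhamel's formula and Lemma 5.1,
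$$U_L\psi_L\approx f_1(H_L)U_L\psi_L\approx U_Lf_1(q(A_L))\psi_L .$$
By Proposition 6.3 the last vector is a linear combination of the $\Psi_j$. Its coefficients are determined by (1). $\square$

By (8.1), a normalized eigenvector of $H_L$ with momentum $0$ has overlap $O(L^{-\infty})$ with $X[x]\Omega_L$ if its eigenvalue lies in a fixed compact subset of the interior of $M(I_0)$ and stays at distance $L^{-N}$ from all the $E_j$. Hence the energies that can be read off from correlation functions in this range are those given by the quantization condition.

Propositions 5.2 and 5.3 are not restricted to the rest frame. For bounded nonzero total momentum they give the same conclusions, with the $E_j$ replaced by the eigenvalues of $h_L$. This operator is constructed from $m$ and the phase shifts alone.

### 8.2 The $\phi^4_2$ model

**Theorem 8.2.** *For every $\eta>0$ there is $\lambda_0>0$ such that the following holds for $0\le\lambda\le\lambda_0$. Let $m$ and $\delta$ be the physical mass and the phase shift of the $\lambda\phi^4_2$ model in infinite volume, and let $H_L$ be its Hamiltonian on the circle of length $L$. Let $I_0$ be a compact interval in $\{\kappa>0:M(\kappa)<4m-\eta\}$.*

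1. *For every solution $\kappa_j\in I_0$ of*
$$\kappa L+2\delta(\kappa)\in2\pi\mathbb Z,$$
*the operator $H_L$ has an eigenvector of momentum $0$ with eigenvalue*
$$2(m^2+\kappa_j^2)^{1/2}+O(L^{-\infty}),$$
*uniformly in $j$.*

2. *No other level contributes to even correlation functions in this range: (8.1) holds for every $X$ of even degree.*

**Proof.** Hypotheses (H1), (H2) and (H3) hold by (F2), (F3) and Proposition 7.3. Elements of even degree are elastic by (F3), and $H_L$ has compact resolvent by (7.1). For $d=1$ the Lüscher levels are the solutions of (1.1). We conclude by Theorem 8.1. $\square$
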